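\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\psihat}{\widehat\psi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\large\bf Extra Principal Components:\\ A Short Proof for Overestimated Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Liao, Tong, Wang and Xiu on principal component analysis (PCA) with more components than factors. The theorem says that the extra singular values follow those of the noise, and that the extra singular vectors are incoherent and almost orthogonal to the factors. We deduce all three claims from one elementary lemma on symmetric matrices. Like the original proof, ours takes its information about the pure noise from the local law of Knowles and Yin, but it needs only a bound on the resolvent near the top of the spectrum. The argument also improves all three rates when the factors are weak, and it covers square panels.
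\end{abstract}

\section{Introduction}

In a factor model, an $N\times T$ panel is the sum of a low-rank signal and noise,
\begin{equation}\label{eq:model}
X=M+U,\qquad M=BF',
\end{equation}
with loadings $B\in\R^{N\times r}$ and factors $F\in\R^{T\times r}$. The classical theory of PCA \citep{Bai} concerns the first $r$ singular components of $X$. Since $r$ is hard to estimate, one often keeps a fixed number $R>r$ of them. It then matters how the $R-r$ extra components behave. They are not separated from the rest of the spectrum, so perturbation bounds that divide by an eigengap say little about them.

\citet[Theorem~2.1]{LTWX} describe these components, and they build their results on estimation and inference on that description. The work in their proof is the passage from the noise $U$, whose spectrum is understood, to the panel $X$. This paper replaces that passage by a few inequalities.

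\subsection*{Contributions}

\emph{(1) A shorter argument.} The original proof, the only one we know of, first obtains the singular-value bound from a scalar minimization. It then eliminates a block of the eigenvector equation and inducts on the extra components, using Gram--Schmidt and Ky Fan's inequality. For incoherence it also needs a spacing estimate across the noise spectrum and a residual term when $N>T$. The vector arguments are then transposed to treat the right singular vectors.

We treat one extra component at a time, with its left and right vectors together. One application of the min--max principle controls the singular value. An upper and a lower bound on a single quadratic form then control the vectors (Lemma~\ref{lem:det}). There is no block elimination, induction, spacing estimate or case distinction.

\emph{(2) Sharper rates.} Suppose the singular values of $M$ have order $\nu_M\sqrt T$, with $\nu_M=O(\sqrt T)$. The bounds compare as follows, up to factors $T^\varepsilon$.
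\begin{center}
\begin{tabular}{lcc}
\hline
 & \citet{LTWX} & Theorem~\ref{thm:main}\\
\hline
Squared singular values & $\nu_M^{-2}T$ & $1$\\
Incoherence & $\nu_M^{-1}$ & $T^{-1/2}$\\
Overlap with the factors & $\nu_M^{-2}$ & $\nu_M^{-1}T^{-1/2}$\\
\hline
\end{tabular}
\end{center}

\emph{(3) Fewer assumptions.} The factor strengths may have different orders and may diverge arbitrarily slowly. Only the top edge of the noise spectrum has to be regular. This admits $N/T\to1$, a case that \citet{LTWX} leave open.

\subsection*{Related Literature}

\emph{Overestimated factor models.} \citet{MW} and \citet{BC} study panel regression and common-component estimation with too many factors. The closest work is \citet{LTWX}. We use none of their results, but we keep two of their ideas. One is a trial space made of signal directions and projected noise directions. The other is to obtain incoherence from a Cauchy--Schwarz inequality weighted by eigenvalue differences.

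\emph{Low-rank deformations of random matrices.} The sticking of non-outlier eigenvalues to those of the noise goes back to \citet{BGM} and \citet{KY13}. \citet{BKYY} prove sticking and non-outlier delocalization for spiked covariance matrices, so rates like ours are familiar in that model. For additive signals, see \citet{Ding}, who treats white noise, and \citet{SW}, who treat separable noise with bounded signal strengths and random signal directions. These works reduce the problem to a small matrix of resolvent entries and analyze it through its deterministic approximation. We use only the boundedness of that approximation, which comes from \citet{KY17}. Bounding an eigenvector by the imaginary part of the resolvent is standard; see, for example, \citet{BEKYY}.

\emph{Rayleigh--Ritz bounds.} Lemma~\ref{lem:det}(a) is a variant of the classical bound on Ritz values by the spectral spread times a squared sine; see \citet{AKPP}. We have not seen parts (b) and (c) of the lemma elsewhere.

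\subsection*{Organization and Notation}

Section~\ref{sec:theory} states the theorem and explains the mechanism, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:mp} quotes the local law, which is the only non-elementary result that we use. Appendix~\ref{app:proofs} contains the complete proof.

We write $\lambda_j(A)$ for the singular values of $A$ in decreasing order, and $\|A\|$ and $\|A\|_{\mathrm F}$ for the operator and Frobenius norms. A prime denotes the transpose, and $a_+=\max(a,0)$. As in \citet{LTWX}, $Y\prec b$ means that $\Pr(Y>T^\varepsilon b)\to0$ for each $\varepsilon>0$. Positive constants $c,C$ do not depend on $N$ or $T$ and may change between occurrences.

\section{Extra Components: Model and Theory}\label{sec:theory}

\subsection{Setup}

Fix integers $R>r\ge1$. In \eqref{eq:model}, let $U=\Sigma_e^{1/2}E$, where $\Sigma_e$ is deterministic and positive definite. Take any singular value decomposition of $X$, and let $\widehat\xi_j$ and $\widehat v_j$ be the left and right singular vectors belonging to $\lambda_j(X)$. The extra vectors are the columns of
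\[
\widehat\Xi_{-r}=(\widehat\xi_{r+1},\dots,\widehat\xi_R),\qquad
\widehat V_{-r}=(\widehat v_{r+1},\dots,\widehat v_R).
\]

\begin{assumption}[Noise]\label{as:noise}
(i) The entries of $E$ are independent, with mean zero and variance one, and $\mathbb E|e_{it}|^p\le C_p$ for each $p\ge1$.
(ii) The ratio $N/T$ and the eigenvalues of $\Sigma_e$ lie in $[c,C]$. The top edge of the associated Marchenko--Pastur (MP) law is regular (Definition~\ref{def:reg}).
\end{assumption}

\begin{assumption}[Signal]\label{as:signal}
The matrix $M$ is independent of $U$. For a deterministic sequence $\nu_M\to\infty$, we have $\lambda_r(M)\ge c\,\nu_M\sqrt T$ with probability tending to one.
\end{assumption}

Both assumptions follow from the model and Assumptions~2.1--2.2 of \citet{LTWX}. Those require, among other things, subexponential entries, regularity of every edge and bulk component, a limit of $N/T$ other than one, $\lambda_1(M)\le C\nu_M\sqrt T$, and $\nu_M=O(\sqrt N)$.

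\subsection{Behavior of the Extra Components}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:noise} and~\ref{as:signal} hold.
\begin{enumerate}
\item[(i)] \emph{Singular values.} For $k=1,\dots,R-r$,
\[
0\le\lambda_k(U)^2-\lambda_{r+k}(X)^2\prec1 .
\]
\item[(ii)] \emph{Incoherence.} If $\eta_1,\dots,\eta_N\in\R^N$ and $\zeta_1,\dots,\zeta_T\in\R^T$ are unit vectors, each independent of $U$, then
\[
\max_{i\le N}\|\eta_i'\widehat\Xi_{-r}\|+\max_{t\le T}\|\zeta_t'\widehat V_{-r}\|\prec T^{-1/2}.
\]
\item[(iii)] \emph{Near-orthogonality.}
\[
\frac{\|B'\widehat\Xi_{-r}\|}{\|B\|_{\mathrm F}}+\frac{\|F'\widehat V_{-r}\|}{\|F\|_{\mathrm F}}\prec\nu_M^{-1}T^{-1/2}.
\]
\end{enumerate}
\end{theorem}

If $\nu_M=O(\sqrt N)$, then $T^{-1/2}\le C\nu_M^{-1}$. The original theorem therefore follows in full.

\begin{corollary}[Theorem 2.1 of Liao et al.]
Under the assumptions of \citet{LTWX}, claims (i), (ii) and (iii) hold with right-hand sides $\nu_M^{-2}T$, $\nu_M^{-1}$ and $\nu_M^{-2}$, respectively.
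\end{corollary}

The exponent in Theorem~\ref{thm:main}(ii) is best possible, since every unit vector in $\R^T$ has a coordinate of size at least $T^{-1/2}$.

The idea of the proof is as follows. Embed $U$ and $M$ in symmetric matrices $H$ and $S$, and let $\psihat$ be an extra eigenvector of $H+S$, with eigenvalue $\mu$. We study the vector
\[
w=S\psihat=(\mu-H)\psihat .
\]
Because the signal is large, the first expression makes $\psihat'w$ at most a small multiple of $\|w\|^2$. Because $\mu$ is near the top of the noise spectrum, $\mu-H$ is bounded and is positive outside a few leading noise directions. If those directions were absent, the second expression would make $\psihat'w$ at least a fixed multiple of $\|w\|^2$, which would force $w=0$. Hence $w$ can only be as large as the overlap of the signal with those directions, which is about $T^{-1/2}$. This gives (iii). The same two inequalities show that $\psihat$ has little weight far down the noise spectrum, which gives (ii).

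\section{Conclusion}\label{sec:concl}

The effect of a large low-rank signal on the extra principal components is controlled by one number, the overlap between the signal space and the leading noise directions. This step is deterministic. The law of the noise enters only through the bound on $\|U\|$ and Proposition~\ref{prop:noise}. To extend Theorem~\ref{thm:main} to serially dependent noise, it would be enough to prove these two facts for that noise.

\appendix

\section{Edge Regularity and the Local Law}\label{app:mp}

This appendix is quoted from \citet{KY17} and involves no signal. Let $\sigma_1\ge\dots\ge\sigma_N$ be the eigenvalues of $\Sigma_e$, and put
\[
f(m)=-\frac1m+\frac1T\sum_{i=1}^N\frac{\sigma_i}{1+m\sigma_i}.
\]
For $\Im z>0$, the equation $f(m)=z$ has exactly one solution $m(z)$ in the upper half-plane. It is the Stieltjes transform of the deformed MP law. Write $[a_2,a_1]$ for the rightmost bulk component of this law. Then $a_1=f(m_*)\le C$, where $m_*$ is the only critical point of $f$ in $(-1/\sigma_1,0)$.

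\begin{definition}\label{def:reg}
The top edge is \emph{regular} if $a_1$, $a_1-a_2$ and $m_*+1/\sigma_1$ are bounded below by a positive constant.
\end{definition}

This is Definition~2.7(i) of \citet{KY17} for the first edge. It holds, for instance, when $N=T$ and $\Sigma_e=I$, where $[a_2,a_1]=[0,4]$ and $m_*=-1/2$.

\begin{theorem}[Knowles and Yin]\label{thm:KY}
Let Assumption~\ref{as:noise} hold.
\begin{enumerate}
\item[(a)] For each fixed $j$, $\lambda_j(U)^2/T-a_1\to0$ in probability.
\item[(b)] For each $\varepsilon\in(0,1)$ there is a constant $\kappa\in(0,a_1/2)$ such that $|m(z)|\le C$ and $\min_i|1+m(z)\sigma_i|\ge c$ on
\[
\mathcal D_\varepsilon=\{z:\ |\Re z-a_1|\le\kappa,\ T^{\varepsilon-1}\le\Im z\le1\}.
\]
Moreover, fix $\varepsilon',K>0$. For large $T$, uniformly in $z\in\mathcal D_\varepsilon$ and in deterministic unit vectors $\eta,\zeta$, with probability at least $1-T^{-K}$ both
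\[
\eta'(UU'/T-z)^{-1}\eta+z^{-1}\eta'(I+m(z)\Sigma_e)^{-1}\eta
\quad\text{and}\quad
\zeta'(U'U/T-z)^{-1}\zeta-m(z)
\]
have modulus at most $T^{\varepsilon'}(T\Im z)^{-1/2}$.
\end{enumerate}
\end{theorem}

This is a weak form of their Theorem~3.14 for the first edge, together with the properties of regular edges in their Appendix~A. For those properties see also \citet[Section~3.3]{FJ}. Under the full regularity assumed by \citet{LTWX}, Theorems~3.6 and~3.12 of \citet{KY17} can be used in place of Theorem~3.14.

From (b) we keep only the following consequence, obtained with $\varepsilon'=\varepsilon/2$:
\begin{equation}\label{eq:bounded}
\Pr\Bigl\{|\eta'(UU'/T-z)^{-1}\eta|+|\zeta'(U'U/T-z)^{-1}\zeta|>C\Bigr\}\le T^{-K},
\qquad z\in\mathcal D_\varepsilon .
\end{equation}

\section{Proofs for Section~\ref{sec:theory}}\label{app:proofs}

\subsection{Preliminaries: a deterministic lemma}

\begin{lemma}\label{lem:det}
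Let $H$ be a real symmetric matrix with eigenvalues $h_1\ge\dots\ge h_n$, orthonormal eigenvectors $\psi_1,\dots,\psi_n$, and spread $\ell=h_1-h_n>0$. Let $S$ be a real symmetric matrix with exactly $r$ positive eigenvalues, each at least $2\ell$. Fix $1\le k\le n-r$. Let $P$ and $Q$ be the orthogonal projections onto the range of $S$ and onto $\operatorname{span}(\psi_1,\dots,\psi_k)$, and suppose that
\[
\delta:=\|PQ\|=\|QP\|\le\tfrac12 .
\]
If $\mu$ is the $(r+k)$-th largest eigenvalue of $H+S$ and $\psihat$ is any unit eigenvector for it, then
\begin{enumerate}
\item[(a)] $0\le h_k-\mu\le3\ell\delta^2$;
\item[(b)] $\|S\psihat\|\le7\ell\delta$;
\item[(c)] $\Delta:=\sum_{j>k}(h_k-h_j)(\psi_j'\psihat)^2\le35\ell\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing $H$ and $S$ by $\ell$, we may assume that $\ell=1$.

\textbf{Step 1: the eigenvalue.} Since $S$ has only $r$ positive eigenvalues, Weyl's inequality gives $\mu\le h_k$. For the lower bound, consider the vectors
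\[
x=p+(I-P)q,
\]
where $p$ lies in the positive spectral subspace of $S$ and $q$ lies in the range of $Q$. The two summands are orthogonal and $\|Pq\|\le\delta\|q\|$, so $\|x\|^2\ge\|p\|^2+\frac34\|q\|^2$. In particular, these vectors form a space of dimension $r+k$. We have $x'Sx=p'Sp\ge2\|p\|^2$. Since $(I-Q)x=(I-Q)(p-Pq)$, we also have
\[
x'Hx\ge h_k\|x\|^2-\|(I-Q)x\|^2\ge h_k\|x\|^2-2\|p\|^2-2\delta^2\|q\|^2 .
\]
Adding the two bounds gives $x'(H+S)x\ge(h_k-3\delta^2)\|x\|^2$. The min--max principle yields (a).

\textbf{Step 2: the eigenvector.} Put $g=h_k-\mu$, $d_j=h_k-h_j$ and $b_j=\psi_j'\psihat$. The vector $w=S\psihat=(\mu-H)\psihat$ satisfies
\[
\psi_j'w=(d_j-g)b_j,\qquad \|Qw\|\le\delta\|w\|,\qquad \psihat'w\le\tfrac12\|w\|^2 .
\]
The second relation holds because $w=Pw$. The third holds because $s\le s^2/2$ for every eigenvalue $s$ of $S$. They give the upper bound
\begin{equation}\label{eq:upper}
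\Delta=\psihat'(I-Q)w+g\sum_{j>k}b_j^2\le\tfrac12\|w\|^2+\delta\|w\|+g .
\end{equation}
For $j>k$ we have $0\le d_j\le1$, so $(d_j-g)^2\le d_j+g^2$. This gives the lower bound
\begin{equation}\label{eq:lower}
\Delta+g^2\ge\sum_{j>k}(d_j-g)^2b_j^2=\|(I-Q)w\|^2\ge\tfrac34\|w\|^2 .
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, and using $g\le3\delta^2\le\frac34$, we get
\[
\|w\|^2\le4\delta\|w\|+4g(1+g)\le4\delta\|w\|+21\delta^2 .
\]
Hence $\|w\|\le7\delta$, which is (b). Substituting this into \eqref{eq:upper} gives (c).
\end{proof}

\subsection{A bound for the noise matrix}

From now on, $H$ and $S$ are the usual symmetric dilations
\[
H=\frac1{\sqrt T}\begin{pmatrix}0&U\\U'&0\end{pmatrix},\qquad
S=\frac1{\sqrt T}\begin{pmatrix}0&M\\M'&0\end{pmatrix}.
\]
The eigenvalues of $H$ are the numbers $\pm\lambda_j(U)/\sqrt T$, padded with zeros, and likewise for $S$ and $H+S$. In the notation of Lemma~\ref{lem:det}, $h_j=\lambda_j(U)/\sqrt T$ for $j\le\min(N,T)$, and $\ell=2h_1$.

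\begin{proposition}\label{prop:noise}
Let Assumption~\ref{as:noise} hold. Fix $k\ge1$ and $\varepsilon\in(0,1)$, put $y=T^{\varepsilon-1}$, and define
\[
\Gamma(x)=\sum_{j=1}^{N+T}\frac{(\psi_j'x)^2}{y+(h_k-h_j)_+}.
\]
Let $\mathcal A$ be a list of at most $T^2$ unit vectors in $\R^N\times\R^T$, each independent of $U$ and of the form $(\eta,0)$ or $(0,\zeta)$. Then $\max_{x\in\mathcal A}\Gamma(x)\le C$ with probability tending to one.
\end{proposition}

\begin{proof}
\textbf{Step 1: reduction to the resolvent.} Let
\[
G_x(h)=x'(h+\ii y-H)^{-1}x=\sum_j\frac{(\psi_j'x)^2}{h-h_j+\ii y}.
\]
Taking imaginary parts gives $(\psi_j'x)^2/y\le|G_x(h_j)|$. With $d_j=h_k-h_j$, we also have
\[
\Re G_x(h_k)-\Im G_x(h_k)=\sum_j\frac{d_j+y}{d_j^2+y^2}\,(\psi_j'x)^2 .
\]
The coefficient on the right is at least $1/(y+d_j)$ for $j\ge k$, and at least $-1/y$ for $j<k$. Therefore
\begin{equation}\label{eq:GammaG}
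\Gamma(x)\le\sqrt2\,|G_x(h_k)|+\frac2y\sum_{j<k}(\psi_j'x)^2\le2\sum_{j\le k}|G_x(h_j)| .
\end{equation}

\textbf{Step 2: a union bound.} The matrix $H^2$ is block diagonal, with blocks $UU'/T$ and $U'U/T$. So \eqref{eq:bounded}, applied conditionally on $x$, bounds $x'(H^2-z)^{-1}x$ for each $x\in\mathcal A$ and $z\in\mathcal D_{\varepsilon/2}$. This function of $z$ is $T^2$-Lipschitz on $\mathcal D_{\varepsilon/2}$. Take $K=7$, and take a union bound over $\mathcal A$ and a $T^{-2}$-net of $O(T^4)$ points. With probability tending to one,
\[
\max_{x\in\mathcal A}\ \sup_{z\in\mathcal D_{\varepsilon/2}}|x'(H^2-z)^{-1}x|\le C .
\]
Now let $s=h_j+\ii y$ with $j\le k$. By Theorem~\ref{thm:KY}(a), $s^2\in\mathcal D_{\varepsilon/2}$ with probability tending to one. Since $(s-H)^{-1}=(s+H)(s^2-H^2)^{-1}$ and $x$ lies in a single block,
\[
|G_x(h_j)|=|s|\,|x'(H^2-s^2)^{-1}x|\le C .
\]
Together with \eqref{eq:GammaG}, this proves the claim.
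\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Since $R$ is fixed, it suffices to treat a single $k\le R-r$. Write $\widehat\xi=\widehat\xi_{r+k}$ and $\widehat v=\widehat v_{r+k}$. Then $\psihat=(\widehat\xi,\widehat v)/\sqrt2$ is a unit eigenvector of $H+S$ for its $(r+k)$-th largest eigenvalue $\mu=\lambda_{r+k}(X)/\sqrt T$.

Let $M=\Xi_rL_rV_r'$ be a singular value decomposition, chosen as a measurable function of $M$, with singular vectors $\xi_l$ and $v_l$ for $l\le r$. Let $x_1,\dots,x_{2r}$ be the vectors $(\xi_l,0)$ and $(0,v_l)$. Let $\mathcal A$ consist of these and of all $(\eta_i,0)$ and $(0,\zeta_t)$. Fix $\varepsilon\in(0,1)$ and put $y=T^{\varepsilon-1}$. By Proposition~\ref{prop:noise}, Theorem~\ref{thm:KY}(a) and Assumption~\ref{as:signal}, with probability tending to one,
\[
\max_{x\in\mathcal A}\Gamma(x)\le C,\qquad 0<\ell\le C,\qquad \lambda_r(M)/\sqrt T\ge c\,\nu_M\ge2\ell .
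\]
We work on this event. The vectors $x_l$ are then an orthonormal basis of the range of $S$, so
\[
\delta^2\le\sum_{l\le2r}\|Qx_l\|^2\le y\sum_{l\le2r}\Gamma(x_l)\le Cy .
\]
Thus Lemma~\ref{lem:det} applies for large $T$.

\medskip\noindent\textbf{Claim (i): singular values.} The inequality $\lambda_{r+k}(X)\le\lambda_k(U)$ holds for every realization, by Weyl's inequality and $\operatorname{rank}M\le r$. By Lemma~\ref{lem:det}(a),
\[
\lambda_k(U)^2-\lambda_{r+k}(X)^2=T(h_k+\mu)(h_k-\mu)\le3T\ell^2\delta^2\le CT^\varepsilon .
\]

\noindent\textbf{Claim (ii): incoherence.} Apply Cauchy--Schwarz to $x'\psihat=\sum_j(\psi_j'x)(\psi_j'\psihat)$ with weights $y+(h_k-h_j)_+$. By Lemma~\ref{lem:det}(c), for all $x\in\mathcal A$,
\[
(x'\psihat)^2\le\Gamma(x)\,(y+\Delta)\le CT^{\varepsilon-1}.
\]
This bounds every $(\eta_i'\widehat\xi)^2$ and every $(\zeta_t'\widehat v)^2$.

\medskip\noindent\textbf{Claim (iii): near-orthogonality.} Since $M=BF'$ has rank $r$, we have $B=\Xi_r\Xi_r'B$ and $F=V_rV_r'F$. By Lemma~\ref{lem:det}(b),
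\begin{align*}
\frac{\|B'\widehat\xi\|^2}{\|B\|_{\mathrm F}^2}+\frac{\|F'\widehat v\|^2}{\|F\|_{\mathrm F}^2}
&\le\|\Xi_r'\widehat\xi\|^2+\|V_r'\widehat v\|^2
\le\frac{\|M'\widehat\xi\|^2+\|M\widehat v\|^2}{\lambda_r(M)^2}\\
&=\frac{2T\|S\psihat\|^2}{\lambda_r(M)^2}\le C\nu_M^{-2}T^{\varepsilon-1}.
\end{align*}
As $\varepsilon$ is arbitrary, the theorem follows. \qed

\begin{remark}
The shorter proof and better rates do not rely on a stronger input about the noise. The input of \citet[Proposition~C.4]{LTWX} is that $(\psi_j'x)^2\prec1/T$ uniformly in $j\le\min(N,T)$, and that $h_k-h_j\ge cj/T$ when also $j>T^\varepsilon$. The remaining indices have $h_j\le0$ and contribute at most $1/h_k$ to $\Gamma(x)$. Summing a harmonic series then gives $\max_{x\in\mathcal A}\Gamma(x)\prec1$. Under their assumptions, this could replace Proposition~\ref{prop:noise} in the proof above.
\end{remark}

\end{document}
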